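\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sX}{\mathsf{X}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Principal subspaces of arbitrary highest weight]{Principal subspaces of arbitrary highest weight for untwisted quantum affine algebras}
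\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct quasi-particle bases of the principal subspace $W(\Lambda)$ for every untwisted quantum affine algebra and every dominant integral weight $\Lambda$. The bases are described by linear inequalities, one for each subset of the quasi-particles in a monomial. The same monomials give bases of the classical principal subspaces. We also obtain presentations of all classical principal subspaces and subtraction-free character formulas.
\end{abstract}

\maketitle

\section*{Introduction}

Principal subspaces were introduced by Feigin and Stoyanovsky \cite{FS}. In type $A_1^{(1)}$ they have bases made of monomials in quasi-particles, the coefficients of powers of a root current. Georgiev \cite{G1} extended these bases to type $A_n^{(1)}$. Ko\v{z}i\'c \cite{Ko} proved the quantum analogue for $U_q(A_n^{(1)})$ with two kinds of quasi-particles, the second built from the currents of Ding and Feigin \cite{DF}. The other untwisted affine Lie algebras were treated by Butorac \cite{Bu1,Bu2,Bu3} and by Butorac and Ko\v{z}i\'c \cite{BK}. Bases of standard modules and parafermionic spaces were derived from these in \cite{G2,BKP}. All these constructions assume that the highest weight is \emph{rectangular}, that is, of the form $c_0\Lambda_0+c_j\Lambda_j$ with $\Lambda_j$ of level one.

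Less is known for other weights. In type $A_n^{(1)}$, characters for some further weights were found by Calinescu \cite{C} and Sadowski \cite{Sa2}. For a variant of the principal subspace, character formulas with signs were obtained by Ardonne, Kedem and Stone \cite{AKS} and, in type $A_2^{(1)}$, by Feigin, Feigin, Jimbo, Miwa and Mukhin \cite{FFJMM}. Sadowski \cite{Sa1} found presentations for all weights in type $A_2^{(1)}$ and conjectured them in type $A_n^{(1)}$. As far as we know, no quasi-particle basis was available for a general weight in rank at least two, even at $q=1$.

We now describe our main result. Let $\hat\g$ be any untwisted affine Lie algebra and let $\Lambda=k\Lambda_0+\lambda$ be any dominant integral weight of level $k\geq1$. Put $r_i=2/(\alpha_i,\alpha_i)$, where long roots have square length $2$. We record a quasi-particle monomial by a finite family $y$ of triples $a=(i_a,m_a,d_a)$, consisting of a color, a charge and an integer rigging. The riggings determine the degrees of the quasi-particles by \eqref{degrees} below. We call $y$ \emph{admissible} if $m_a\leq r_{i_a}k$ and $d_a\geq0$ for all $a$, and if every subfamily $S\subseteq y$ satisfies
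\begin{equation}\tag{$\star$}\label{star}
\sum_{a\in S}d_a+\frac12\sum_{a,b\in S}(\alpha_{i_a}^\vee,\alpha_{i_b}^\vee)\min\Big\{k-\frac{m_a}{r_{i_a}},\,k-\frac{m_b}{r_{i_b}}\Big\}\ \geq\ \sum_{a\in S}(\lambda,\alpha_{i_a}^\vee).
\end{equation}
Let $\mathfrak B_{W(\Lambda)}$ and $\bar{\mathfrak B}_{W(\Lambda)}$ be the sets of admissible monomials in quantum quasi-particles of type $1$ and of type $2$.

\medskip
\noindent\textbf{Theorem \ref{main}.} \textit{For every untwisted quantum affine algebra and every dominant integral weight $\Lambda$ of positive level, each of the sets
\[
\{bv_\Lambda\mid b\in\mathfrak B_{W(\Lambda)}\}\qquad\text{and}\qquad\{bv_\Lambda\mid b\in\bar{\mathfrak B}_{W(\Lambda)}\}
\]
is a basis of $W(\Lambda)$. The admissible monomials in classical quasi-particles give a basis of the classical principal subspace.}
\medskip

For rectangular weights in type $A_n^{(1)}$ only the one-element subfamilies matter, and we recover the main theorem of \cite{Ko}. Along the way we prove a presentation of every classical principal subspace (Theorem \ref{presentation}), which in type $A_n^{(1)}$ is Sadowski's conjecture. Twisted affine algebras are not considered.

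The paper is arranged as follows. Section 1 fixes notation and recalls results on Demazure modules and on specialization at $q=1$. In Section 2 we compare quantum and classical principal subspaces, prove the presentation, and define the quasi-particles.

Section 3 proves spanning in the classical case by the method of matrix coefficients of \cite{FS}. There \eqref{star} arises as an order of vanishing along a coordinate subspace.

Section 4 proves linear independence by counting. We first treat an opposite principal subspace, using Schilling's crystal structure on rigged configurations \cite{Sch} and the known vacuum bases \cite{BK}. An involution that replaces each charge by its complement carries the count over to the principal subspace. The quantum theorem then follows by specialization.

In Section 5 we restate the result in type $A_n^{(1)}$ in terms of tableaux. This form is modeled on the bounds for rigged configurations found by Schilling and Shimozono \cite{SSh} and Schilling \cite{Sch}.

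\section{Preliminaries}

\subsection{The affine Lie algebra $\hat\g$}
Let $\g=\n_-\oplus\h\oplus\n$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I=\{1,\dots,n\}$, positive roots $R_+$, root vectors $x_\alpha$ and coroot lattice $Q^\vee$. Identify $\h$ with $\h^*$ by the invariant form for which long roots have square length $2$. Put
\[
r_\alpha=2/(\alpha,\alpha),\qquad \alpha^\vee=r_\alpha\alpha,\qquad r_i=r_{\alpha_i},\qquad C_{ij}=(\alpha_i^\vee,\alpha_j).
\]
Let $V(\xi)$ be the simple $\g$-module of dominant highest weight $\xi$, and let $\mathcal B(\xi)$ be its crystal. In the untwisted affine algebra $\hat\g$ we write $x(l)=x\otimes t^l$, $x(z)=\sum_l x(l)z^{-l-1}$ and $\hat\n=\n\otimes\CC[t,t^{-1}]$.

Throughout, $\Lambda=k\Lambda_0+\lambda$ is dominant integral of level $k\geq1$, and
\[
\lambda_i=(\lambda,\alpha_i^\vee),\qquad k_\alpha=r_\alpha k,\qquad k_i=r_ik.
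\]
Thus $0\leq(\lambda,\alpha^\vee)\leq k_\alpha$ for $\alpha\in R_+$. The standard $\hat\g$-module of highest weight $\Lambda$ is denoted by $\sL(\Lambda)$. We write $(\eta,D)$ for the weight $k\Lambda_0+\eta-D\delta$ and call $D$ its \emph{depth}. All weights of $\sL(\Lambda)$ have depth $D\geq0$. On every standard module of level $k$ we have $x_{\alpha_i}(z)^{k_i+1}=0$, by \cite{LP}.

For $\beta\in Q^\vee$ the corresponding translation in the affine Weyl group is
\[
\tau_\beta(\eta,D)=\big(\eta+k\beta,\ D+(\eta,\beta)+\tfrac k2(\beta,\beta)\big).
\]
On a standard module of level $k$ it lifts to an invertible operator $T_\beta$ that sends weight $\omega$ to weight $\tau_\beta\omega$ and satisfies
\begin{equation}\label{translation}
T_\beta x_\alpha(l)T_\beta^{-1}=x_\alpha(l-(\alpha,\beta)),\qquad T_\beta h(l)T_\beta^{-1}=h(l)-\delta_{l0}k(\beta,h)\quad(h\in\h).
\end{equation}
For $N\geq1$ let $\beta_N$ be $N$ times the sum of the positive coroots, so that $(\alpha_i,\beta_N)=2N$.

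We need the presentation of Demazure modules due to Chari and Venkatesh. We state it for lowest weight vectors, by applying the Chevalley involution of $\g$. Some redundant relations, which hold because $u$ is extremal, are included.

\begin{thm}[{\cite[Theorems 1 and 2]{CV}}]\label{CVthm}
Let $u$ be an extremal vector of a standard module of level $k$, of $\h$-weight $-\zeta$ with $\zeta$ dominant. For $\alpha\in R_+$ write $(\zeta,\alpha^\vee)=s_\alpha k_\alpha+p_\alpha$ with integers $s_\alpha\geq0$ and $0\leq p_\alpha\leq k_\alpha$. The $\g[t]$-module $U(\g[t])u$ has defining relations
\begin{gather*}
\n_-[t]u=0,\qquad h(l)u=-\delta_{l0}(\zeta,h)u\quad(l\geq0),\qquad x_{\alpha_i}(0)^{(\zeta,\alpha_i^\vee)+1}u=0,\\
x_\alpha(l)u=0\quad(l>s_\alpha),\qquad x_\alpha(s_\alpha)^{p_\alpha+1}u=0.
\end{gather*}
\end{thm}

\subsection{The quantum affine algebra $U_q(\hat\g)$}
We use the Drinfeld realization over $\CC(q^{1/2})$ in the notation of \cite[Definition 1.1]{Ko}. Put $x^+_{\alpha_i}(z)=\sum_l x^+_{\alpha_i}(l)z^{-l-1}$. Two of the defining relations will be used explicitly:
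\begin{align}
(z_1-q_i^2z_2)\,x^+_{\alpha_i}(z_1)x^+_{\alpha_i}(z_2)&=(q_i^2z_1-z_2)\,x^+_{\alpha_i}(z_2)x^+_{\alpha_i}(z_1),\label{xx}\\
[a_i(s),x^+_{\alpha_j}(l)]&=\frac{[sC_{ij}]_{q_i}}{s}\,\gamma^{-|s|/2}x^+_{\alpha_j}(l+s).\label{ax}
\end{align}
Let $L(\Lambda)$ be the integrable highest weight module, on which $\gamma^{1/2}$ acts by a power of $q^{1/2}$. We write $v_\Lambda$ for the highest weight vector of both $L(\Lambda)$ and $\sL(\Lambda)$. Let $\Aa$ be the local ring of $\CC[q^{1/2}]$ at $q^{1/2}=1$ and let $\mathfrak m$ be its maximal ideal. We use three standard facts.

\begin{itemize}
\item[(Q1)] $L(\Lambda)$ has an $\Aa$-form $L_\Aa\ni v_\Lambda$ with $L_\Aa/\mathfrak mL_\Aa\cong\sL(\Lambda)$. The operator $x^+_{\alpha_i}(l)$ preserves $L_\Aa$ and reduces to $x_{\alpha_i}(l)$ \cite{Be,HK}.
\item[(Q2)] For $l\geq0$, $x^+_{\alpha_i}(l)$ lies in the subalgebra $U_q^+$ generated by the positive Chevalley generators. The braid group action gives an invertible operator $\mathcal T_N$ on $L(\Lambda)$ that sends weight $\omega$ to weight $\tau_{-\beta_N}\omega$ and conjugates each $x^+_{\alpha_i}(l)$ to a nonzero multiple of $x^+_{\alpha_i}(l+2N)$ \cite{Be,Lu}.
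\item[(Q3)] The Demazure module generated under $U_q^+$ by an extremal vector of $L(\Lambda)$ has the same character as the corresponding Demazure module in $\sL(\Lambda)$ \cite{Ka1,Ku}.
\end{itemize}

\subsection{Configurations}
A \emph{particle} is a triple $a=(i_a,m_a,d_a)\in I\times\ZZ_{>0}\times\ZZ$. Its entries are its color, charge and rigging. A \emph{configuration} is a finite unordered family of particles, with repetitions allowed. Put
\[
B(a,b)=(\alpha_{i_a}^\vee,\alpha_{i_b}^\vee)\min\{m_a/r_{i_a},\,m_b/r_{i_b}\}.
\]
If $a,b$ have the same color, then $B(a,b)=2\min\{m_a,m_b\}$. If their colors are $i\neq j$, then $-B(a,b)=\min\{|C_{ji}|m_a,|C_{ij}|m_b\}$. For a configuration $y$ set
\[
\wt y=\sum_{a\in y}m_a\alpha_{i_a},\qquad \beta(y)=\sum_{a\in y}\alpha_{i_a}^\vee,\qquad D(y)=\sum_{a\in y}d_a+\frac12\sum_{a,b\in y}B(a,b),
\]
and $\omega^\pm(y)=(\pm\lambda+\wt y,D(y))$. These formulas also make sense when some charges are zero.

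If $m_a\leq k_{i_a}$ for all $a\in y$, define $y^\dagger$ by replacing each $(i,m,d)$ with $(i,k_i-m,d-\lambda_i)$. Then \eqref{star} says precisely that $D(S^\dagger)\geq0$. Let $\sigma(\eta,D)=(-\eta,D)$. The identity $\min\{k-s,k-s'\}=k-s-s'+\min\{s,s'\}$ gives
\begin{equation}\label{dagger}
\omega^-(y^\dagger)=\sigma\,\tau_{-\beta(y)}\,\omega^+(y).
\end{equation}

\section{Principal subspaces and quasi-particles}

\subsection{Principal subspaces}
Let $U_q(\hat\n^+)$ be the subalgebra generated by all $x^+_{\alpha_i}(l)$. The quantum and classical principal subspaces are
\[
W(\Lambda)=U_q(\hat\n^+)v_\Lambda\subset L(\Lambda),\qquad \sW(\Lambda)=U(\hat\n)v_\Lambda\subset\sL(\Lambda).
\]
Write $\sL^+=\sL(\Lambda)$, $v^+=v_\Lambda$ and $\sW^+=\sW(\Lambda)$. Let $\sL^-$ be the standard module of level $k$ whose depth zero component is $V(\lambda)^*$. Let $v^-\in\sL^-$ be a nonzero vector of weight $(-\lambda,0)$. We call $\sW^-=U(\hat\n)v^-$ the \emph{opposite} principal subspace; it is the variant studied in \cite{AKS,FFJMM}. Twisting by the Chevalley involution of $\g$ gives
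\begin{equation}\label{chevalley}
\dim\sL^+_\omega=\dim\sL^-_{\sigma\omega}.
\end{equation}

Consider the Lie algebra $\p=T_{\beta_N}\g[t]T_{\beta_N}^{-1}=\p_+\oplus\p_0\oplus\p_-$. Here $\p_\pm$ is spanned by the $x_{\pm\alpha}(l)$ with $\alpha\in R_+$ and $l\geq\mp(\alpha,\beta_N)$, and $\p_0$ is the conjugate of $\h[t]$. The subalgebra $\p_-$ kills $v^\pm$, and $\p_0$ acts on it by scalars. Hence
\begin{equation}\label{inside}
T_{\beta_N}U(\g[t])T_{\beta_N}^{-1}v^\pm=U(\p_+)v^\pm\subseteq\sW^\pm .
\end{equation}

\begin{lem}\label{compare}
Let $\omega$ be a weight.
\begin{enumerate}
\item For all large $N$, $\dim\sW^\pm_{\tau_{\beta_N}\omega}=\dim\sL^\pm_\omega$.
\item $\dim W(\Lambda)_\omega\leq\dim\sW(\Lambda)_\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A reduced word for $\tau_{-\beta_1}$ contains every simple reflection, since this element has infinite order. Its $N$-th power is a reduced word for $\tau_{-\beta_N}$. So each element of the affine Weyl group lies below $\tau_{-\beta_N}$ in the Bruhat order when $N$ is large. Therefore $\sL^+_\omega\subseteq U(\g[t])T_{\beta_N}^{-1}v^+$ for large $N$, and \eqref{inside} gives the claim for $\sW^+$. It then holds for $\sW^-$, which contains the principal subspace of $\sL^-$.

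(2) The space $W(\Lambda)_\omega$ is spanned by finitely many monomials in the $x^+_{\alpha_i}(l)$ applied to $v_\Lambda$. Choose $N$ so that all the $l$ that occur are at least $-2N$. By (Q2), $\mathcal T_NW(\Lambda)_\omega\subseteq U_q^+\mathcal T_Nv_\Lambda$. By (Q3), the latter space has the character of a subspace of $U(\g[t])T_{\beta_N}^{-1}v_\Lambda$. Now apply \eqref{inside}.
\end{proof}

\begin{thm}\label{presentation}
Put $\epsilon=1$ for the sign $+$ and $\epsilon=0$ for the sign $-$, and let $p_\alpha=\epsilon k_\alpha\mp(\lambda,\alpha^\vee)$. The $\hat\n$-module $\sW^\pm$ is generated by $v=v^\pm$ with the defining relations
\[
x_\alpha(l)v=0\quad(l>-\epsilon),\qquad x_\alpha(-\epsilon)^{p_\alpha+1}v=0,\qquad x_{\alpha_i}(z)^{k_i+1}v=0,
\]
where $\alpha\in R_+$ and $i\in I$.
\end{thm}

\begin{proof}
For $\g=\mathfrak{sl}_2$ this is known \cite{FS,CLM}; the two signs are exchanged by the diagram automorphism. In general the first two families of relations hold because $v$ is extremal, and the third holds by \cite{LP}. Let $M$ be the module defined by the first family. Let $K$ be the kernel of $M\to\sW^\pm$, and let $K'\subseteq K$ be the submodule generated by the other two families.

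Take $N$ with $2N>k_\alpha+1$ for all $\alpha$. Let $M_N$ be the $\p$-module induced from the one-dimensional module $\CC v$ over $\p_-\oplus\p_0\oplus t^{1-\epsilon}\n[t]$. By the Poincar\'e--Birkhoff--Witt theorem we may identify $M_N$ with $U(\p_+)v\subset M$. These subspaces exhaust $M$.

Apply Theorem \ref{CVthm} to $u=T_{\beta_N}^{-1}v$, with $\zeta=k\beta_N\mp\lambda$ and $s_\alpha=(\alpha,\beta_N)-\epsilon$. It shows that $K\cap M_N$ is generated as a $\p$-module by the vectors
\[
w_\alpha=x_\alpha(-\epsilon)^{p_\alpha+1}v,\qquad w_i'=x_{\alpha_i}(-2N)^{(\zeta,\alpha_i^\vee)+1}v.
\]
Since $\p_+\subset\hat\n$, it suffices to show $U(\p_0)U(\p_-)w\subseteq K'$ for each such generator $w$.

The depth of $w_\alpha$ is less than $2N$, and $\p_-$ lowers depth by at least $2N$. So $\p_-w_\alpha=0$. Also $h(l)w_\alpha=0$ for $l>0$, since $x_\alpha(l-\epsilon)v=0$. This settles the case $w=w_\alpha$.

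The $\h$-weights of $M_N$ lie in $\pm\lambda+\sum_j\ZZ_{\geq0}\alpha_j$. Hence those of $U(\p_0)U(\p_-)w_i'$ lie in $\pm\lambda+\ZZ_{\geq0}\alpha_i$. So this space consists of elements of $K$ that are polynomials in the $x_{\alpha_i}(l)$ applied to $v$. In $\sL^\pm$ the vector $v$ generates a standard module of level $k_i$ over the affine $\mathfrak{sl}_2$ attached to $\alpha_i$. By the rank one case, these elements lie in $K'$.
\end{proof}

\subsection{Quasi-particles of type 1 and type 2}
The classical quasi-particles are defined by $x_{\alpha_i}(z)^m=\sum_l x_{m\alpha_i}(l)z^{-l-m}$. The quantum ones are defined as in \cite{Ko}, with $q_i$ in place of $q$. Set
\[
\Phi_i(z_1,\dots,z_m)=\prod_{r<s}\frac{1-q_i^2z_s/z_r}{1-z_s/z_r}\;x^+_{\alpha_i}(z_1)\cdots x^+_{\alpha_i}(z_m),
\]
where the fractions are expanded in nonnegative powers of $z_s/z_r$. Let $w\in L(\Lambda)$. By \eqref{xx}, the series $\prod_{r<s}(z_r-q_i^2z_s)\,x^+_{\alpha_i}(z_1)\cdots x^+_{\alpha_i}(z_m)w$ is skew-symmetric. Its powers of $z_m$, and hence of every variable, are bounded below. It is therefore divisible by $\prod_{r<s}(z_r-z_s)$, and $\Phi_i(z_1,\dots,z_m)w\in L(\Lambda)((z_1,\dots,z_m))$.

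Following \cite{DF}, put
\[
\kappa_i(z)=\exp\Big(-(q_i-q_i^{-1})\sum_{s\geq1}\frac{q_i^{2s}\gamma^{s/2}}{1+q_i^{2s}}\,a_i(s)z^{-s}\Big),\qquad \bar x^+_{\alpha_i}(z)=x^+_{\alpha_i}(z)\kappa_i(z).
\]
Relation \eqref{ax} gives $\bar x^+_{\alpha_i}(z_1)\cdots\bar x^+_{\alpha_i}(z_m)=\Phi_i(z_1,\dots,z_m)\kappa_i(z_1)\cdots\kappa_i(z_m)$.

\begin{defn}
Let $c_{i,m}=\prod_{1\leq r<s\leq m}(1-q_i^{2(s-r)})\neq0$. The quasi-particles $x^+_{m\alpha_i}(l)$ of type $1$ and $\bar x^+_{m\alpha_i}(l)$ of type $2$ are given by
\begin{align*}
\sum_l x^+_{m\alpha_i}(l)z^{-l-m}&=c_{i,m}\,\Phi_i(z,zq_i^2,\dots,zq_i^{2(m-1)}),\\
\sum_l \bar x^+_{m\alpha_i}(l)z^{-l-m}&=\bar x^+_{\alpha_i}(z)\,\bar x^+_{\alpha_i}(zq_i^2)\cdots\bar x^+_{\alpha_i}(zq_i^{2(m-1)}).
\end{align*}
\end{defn}

Let $W_\Aa\subset W(\Lambda)\cap L_\Aa$ be the $\Aa$-span of all monomials in the $x^+_{\alpha_i}(l)$ applied to $v_\Lambda$.

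\begin{lem}\label{special}
The operators $c_{i,m}^{-1}x^+_{m\alpha_i}(l)$ and $\bar x^+_{m\alpha_i}(l)$ preserve $W_\Aa$. The reduction map $W_\Aa\to\sL(\Lambda)$ intertwines each of them with $x_{m\alpha_i}(l)$.
\end{lem}

\begin{proof}
Let $w\in W_\Aa$. Each coefficient of $\Phi_i(z_1,\dots,z_m)w$ is a finite $\Aa$-linear combination of coefficients of $x^+_{\alpha_i}(z_1)\cdots x^+_{\alpha_i}(z_m)w$. The fractions in $\Phi_i$ are congruent to $1$ modulo $\mathfrak m$. So this series reduces to $x_{\alpha_i}(z_1)\cdots x_{\alpha_i}(z_m)$ applied to the reduction of $w$. The substitution $z_s=zq_i^{2(s-1)}$ involves only finite sums, which proves the claim for type $1$.

By \eqref{ax} and $a_i(s)v_\Lambda=0$, the $a_i(s)$ with $s>0$ preserve $W_\Aa$. Since $1+q_i^{2s}$ is a unit of $\Aa$, we get $\kappa_i(z)w\in w+\mathfrak mW_\Aa[z^{-1}]$. The claim for type $2$ follows.
\end{proof}

\subsection{The main theorem}
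Number the particles of a configuration $y$ by $1,\dots,p$ in the following \emph{standard order}. Colors weakly increase. Within one color, charges weakly decrease. Within one color and charge, riggings weakly increase. Put
\begin{equation}\label{degrees}
l_a=-m_a-d_a-\sum_{b<a}B(a,b),\qquad \sX_y=x_{m_p\alpha_{i_p}}(l_p)\cdots x_{m_1\alpha_{i_1}}(l_1).
\end{equation}
Define $X_y$ and $\bar X_y$ in the same way from quasi-particles of type $1$ and type $2$. Since $B(a,a)=2m_a$, each of these monomials has $\h$-weight $\wt y$ and raises depth by $D(y)$.

Let $\cA^+$ be the set of admissible configurations. Thus $y\in\cA^+$ if and only if
\[
m_a\leq k_{i_a}\ \text{ and }\ d_a\geq0\quad\text{for all }a\in y,\qquad D(S^\dagger)\geq0\quad\text{for all }S\subseteq y.
\]
Set $\mathfrak B_{W(\Lambda)}=\{X_y\mid y\in\cA^+\}$ and $\bar{\mathfrak B}_{W(\Lambda)}=\{\bar X_y\mid y\in\cA^+\}$. Theorem \ref{main} asserts that the three families $X_yv_\Lambda$, $\bar X_yv_\Lambda$ and $\sX_yv_\Lambda$, indexed by $\cA^+$, are bases. Its proof occupies the next two sections.

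\section{The spanning set of $\sW(\Lambda)$}

In this section $M=U(\hat\n)v$ is any cyclic $\hat\n$-module graded by weight and by nonnegative depth. The vector $v$ has degree $(0,0)$, and $x_\alpha(l)$ has degree $(\alpha,-l)$.

The \emph{charge-type} of a configuration is the family $\nu$ of pairs $(i_a,m_a)$, regarded as an $n$-tuple of partitions. We write $\nu'\succ\nu$ if $\nu'\neq\nu$ and each partition of $\nu'$ has the same size as the corresponding partition of $\nu$ and is weakly greater in the lexicographic order.

We will need some freedom in the order of the factors. For each charge-type fix any enumeration $(i_1,m_1),\dots,(i_p,m_p)$ of its parts. Number the particles of a configuration accordingly, with riggings weakly increasing among equal parts, and define $\sX_y$ by \eqref{degrees}. The results of this section hold for all such choices.

Write $x_a(z)=x_{\alpha_{i_a}}(z)^{m_a}$. Let $M_\nu$ be the span of the coefficients of $x_p(z_p)\cdots x_1(z_1)v$. The $x_{\alpha_i}(l)$ generate $\hat\n$, so $M=\sum_\nu M_\nu$. For a linear functional $f$ supported on one graded component of $M$, put
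\[
F_\nu=f\big(x_p(z_p)\cdots x_1(z_1)v\big)\in\CC((z_p))\cdots((z_1)).
\]

\subsection{Relations among quasi-particles of different colors}

\begin{lem}\label{locality}
If $i_a\neq i_b$, then $(z-w)^{-B(a,b)}[x_a(z),x_b(w)]=0$ on $M$.
\end{lem}

\begin{proof}
Let $i=i_a$, $j=i_b$ and $m=m_a$. The space $M$ is a module over the vertex algebra $U(t^{-1}\n[t^{-1}])$, and $x_a(z)$ is the vertex operator of $x_{\alpha_i}(-1)^m\mathbf 1$; see \cite{LL}. We have
\[
x_{\alpha_j}(l)x_{\alpha_i}(-1)^m\mathbf 1=\sum_s(-1)^s\binom ms x_{\alpha_i}(-1)^{m-s}\big((\ad x_{\alpha_i})^sx_{\alpha_j}\big)(l-s)\mathbf 1.
\]
By the Serre relation only $s\leq|C_{ij}|$ contribute, so this vanishes for $l\geq|C_{ij}|$. The commutator formula gives $(z-w)^{|C_{ij}|}[x_a(z),x_{\alpha_j}(w)]=0$. Hence $(z-w)^{|C_{ij}|m_b}$ kills $[x_a(z),x_b(w)]$. By symmetry, so does $(z-w)^{|C_{ji}|m_a}$.
\end{proof}

Currents of one color commute. So the product of $F_\nu$ with all the factors $(z_a-z_b)^{-B(a,b)}$, for $a>b$ and $i_a\neq i_b$, is independent of the enumeration up to sign. This product is homogeneous and its powers of each variable are bounded below, so it is a Laurent polynomial.

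Thus $F_\nu$ is the expansion in $|z_p|\gg\dots\gg|z_1|$ of a rational function that does not depend on the enumeration. We denote this function by $F_\nu$ too. It vanishes if and only if $f(M_\nu)=0$, so $M_\nu$ does not depend on the enumeration either. Merging two parts of the same color restricts $F_\nu$ to the corresponding diagonal.

\subsection{Relations among quasi-particles of the same color}

\begin{lem}\label{divisible}
Suppose that $f(M_{\nu'})=0$ for all $\nu'\succ\nu$. Then
\[
F_\nu=G\prod_{a>b}(z_a-z_b)^{B(a,b)}
\]
for a Laurent polynomial $G$. The set of monomials of $G$ is stable under permutations of the variables attached to equal parts.
\end{lem}

\begin{proof}
Let $a\neq b$ have the same color $i$, with $m_a\leq m_b$. We must show that $F_\nu$ vanishes to order $2m_a$ along $z_a=z_b$. Split $a$ into $m_a$ parts of charge one, with variables $u_1,\dots,u_{m_a}$. Call the resulting rational function $\tilde F$.

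Merging one of the new parts with $b$ produces a charge-type $\nu'\succ\nu$. Indeed, it has one more part of color $i$ and size $m_b+1$, and the larger parts are unchanged. Since
\[
x_{\alpha_i}(z)x_b(z)=x_{\alpha_i}(z)^{m_b+1},\qquad (m_b+1)\big(\partial_zx_{\alpha_i}(z)\big)x_b(z)=\partial_z\big(x_{\alpha_i}(z)^{m_b+1}\big),
\]
both $\tilde F$ and $\partial_{u_s}\tilde F$ vanish at $u_s=z_b$. Hence the numerator of $\tilde F$ is divisible by $\prod_s(u_s-z_b)^2$. Setting all $u_s=z_a$ gives the required order of vanishing.

For the last assertion, such permutations fix $F_\nu$ and change the product at most by a sign.
\end{proof}

\subsection{The spanning set}
Call $y$ \emph{allowed for $M$} if, for every $S\subseteq y$, the module $M$ has a nonzero vector of weight $\wt S$ and depth at most $D(S)$.

\begin{lem}\label{vanishing}
If $z_1^{d_1}\cdots z_p^{d_p}$ occurs in the polynomial $G$ of Lemma \ref{divisible}, then the configuration with particles $(i_a,m_a,d_a)$ is allowed for $M$.
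\end{lem}

\begin{proof}
Given $S$, enumerate the parts so that those in $S$ come first. This changes $G$ at most by a sign. Grade by total degree in the variables $z_a$, $a\in S$. Let $e\leq\sum_{a\in S}d_a$ be the least degree that occurs in $G$.

For $a\notin S$ and $b\in S$, the expansion of $(z_a-z_b)^{B(a,b)}$ has lowest component $z_a^{B(a,b)}$. So the series $F_\nu$ has a nonzero component of degree $e+\sum_{a>b}B(a,b)$, with the sum over $a,b\in S$. Therefore $\prod_{a\in S}x_a(z_a)v$ has a nonzero coefficient in that degree. This coefficient has weight $\wt S$ and depth
\[
e+\sum_{a,b\in S,\ a>b}B(a,b)+\sum_{a\in S}m_a\leq D(S).\qedhere
\]
\end{proof}

\begin{pro}\label{filtration}
Let $\mathcal U$ be a set of charge-types that is closed upwards under $\succ$. Then $\sum_{\nu\in\mathcal U}M_\nu$ is spanned by the vectors $\sX_yv$, where $y$ is allowed for $M$ and has charge-type in $\mathcal U$.
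\end{pro}

\begin{proof}
There are finitely many charge-types of a given weight, so we use downward induction. Suppose $f$ kills $M_{\nu'}$ for all $\nu'\succ\nu$, and kills $\sX_yv$ for all allowed $y$ of charge-type $\nu$. It suffices to show that $G=0$.

If $G\neq0$, let $(d_1,\dots,d_p)$ be its lexicographically least exponent. By Lemma \ref{divisible}, the $d_a$ weakly increase among equal parts. By Lemma \ref{vanishing}, they are the riggings of an allowed configuration $y$. Now
\[
F_\nu=G\prod_a z_a^{\sum_{b<a}B(a,b)}\prod_{a>b}(1-z_b/z_a)^{B(a,b)},
\]
and multiplication by $z_b/z_a$ with $b<a$ raises exponents lexicographically. So the coefficient of $\prod_az_a^{-l_a-m_a}$ in $F_\nu$ equals the coefficient of $\prod_az_a^{d_a}$ in $G$. This means that $f(\sX_yv)\neq0$, a contradiction.
\end{proof}

\begin{thm}\label{spanning}
The vectors $\sX_yv_\Lambda$, $y\in\cA^+$, span $\sW(\Lambda)$.
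\end{thm}

\begin{proof}
Apply Proposition \ref{filtration} to $M=\sW(\Lambda)$, with weights measured from $\lambda$. If some $m_a>k_{i_a}$, then $\sX_y=0$. Let $y$ be allowed and have all $m_a\leq k_{i_a}$. A nonzero vector of weight $m\alpha_i$ in $M$ has depth at least $m$. Taking $S=\{a\}$ therefore gives $d_a\geq0$.

For any $S\subseteq y$ there is a weight $(\lambda+\wt S,D')$ of $\sL(\Lambda)$ with $D'\leq D(S)$. Its image under $\tau_{-\beta(S)}$ is again a weight, and so has nonnegative depth. By \eqref{dagger}, $D(S^\dagger)\geq0$. Hence $y\in\cA^+$.
\end{proof}

\section{Linear independence of the set $\mathfrak B_{W(\Lambda)}$}

\subsection{Crystal operators}
For a configuration $y$ put $\varepsilon_i(y)=\max(\{0\}\cup\{-d_a\mid i_a=i\})$. Define
\[
\cY=\{y\mid D(S)\geq0\text{ for all }S\subseteq y\},\qquad \cY_\lambda=\{y\in\cY\mid\varepsilon_i(y)\leq\lambda_i\text{ for all }i\}.
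\]
We recall the operators of \cite{Sch}. If $\varepsilon_i(y)=0$, set $E_iy=0$. Otherwise, among the particles of color $i$ and least rigging, choose one of least charge, say $a=(i,m,d)$. To form $E_iy$, replace $a$ with $a^-=(i,m-1,d+1)$, and add $B(a,c)-B(a^-,c)$ to the rigging of every other particle $c$. When $m=1$ we require $d=-1$, and delete $a^-=(i,0,0)$. This requirement holds on $\cY$, since $D(\{a\})=d+m$.

The operator $F_i$ is defined similarly. Among the particles of color $i$ and least rigging, including a fictitious particle $(i,0,0)$, choose one of greatest charge, $a=(i,m,d)$. Replace it with $a^+=(i,m+1,d-1)$, and add $B(a,c)-B(a^+,c)$ to every other rigging.

Under $E_i$, another particle $c$ of color $i$ gains $2$ if $m_c\geq m$ and gains nothing otherwise. It follows that
\begin{equation}\label{inverse}
\varepsilon_i(E_iy)=\varepsilon_i(y)-1,\qquad F_iE_iy=y\qquad\text{when }\varepsilon_i(y)>0.
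\end{equation}

\begin{lem}\label{closed}
If $y\in\cY$ and $\varepsilon_i(y)>0$, then $E_iy\in\cY$, $D(E_iy)=D(y)$ and $\wt E_iy=\wt y-\alpha_i$.
\end{lem}

\begin{proof}
Let $a=(i,m,d)$ be the chosen particle and let $S\subseteq y$. Suppose first that $a\in S$. The change $+1$ in $d_a$ cancels the change $-1$ in $\frac12B(a,a)$. The changes in the other riggings cancel those in the terms $B(a,c)$. So $D(S)$ is unchanged. In particular this holds for $S=y$.

If $a\notin S$, then $D(S)$ changes by $\Delta=\sum_{c\in S}(B(a,c)-B(a^-,c))$. We may assume $\Delta\leq-1$. Among the particles of $S$ with color $i$ and charge less than $m$, let $b$ have the greatest charge. If there is none, let $b=(i,0,0)$. In both cases $d_b\geq d+1$, by the choice of $a$. Put $S_0=S\setminus\{b\}$ and, for real $s\geq0$,
\[
\varphi(s)=\sum_{c\in S_0}(\alpha_i^\vee,\alpha_{i_c}^\vee)\min\{s/r_i,\,m_c/r_{i_c}\}.
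\]
The terms with $i_c\neq i$ are convex in $s$. Those with $i_c=i$ are affine on $[m_b,m]$. The particle $b$ contributes nothing to $\Delta$, so $\Delta=\varphi(m)-\varphi(m-1)$. Convexity gives $\varphi(m)-\varphi(m_b)\leq(m-m_b)\Delta$. Therefore
\begin{align*}
D(S)-D(S_0\cup\{a\})&=(d_b-d)-(m-m_b)-(\varphi(m)-\varphi(m_b))\\
&\geq1+(m-m_b)(-\Delta-1)\geq-\Delta.
\end{align*}
Thus $D(S)+\Delta\geq D(S_0\cup\{a\})\geq0$.
\end{proof}

We now state the three results needed to count $\cY_\lambda$. Let $\mathcal H$ be the set of configurations with nonnegative riggings.

\begin{itemize}
\item[(R1)] (\cite[Theorem 3.1]{BK}, which includes the cases proved in \cite{G1,Bu1,Bu2}.) The vacuum module $U(t^{-1}\n[t^{-1}])$ has a quasi-particle basis indexed by $\mathcal H$. So its component of degree $(\eta,D)$ has dimension $\#\{y\in\mathcal H\mid\wt y=\eta,\ D(y)=D\}$.

\item[(R2)] (\cite[Theorem 3.7]{Sch}.) Let $\g$ be simply laced, with fundamental weights $\varpi_i$, and fix integers $L_i\geq0$. The \emph{vacancy numbers} of $y$ are $P_i(m)=L_i-\sum_{c\in y}B((i,m,0),c)$, for $m\geq1$. Call $y$ \emph{valid} if $d_a\leq P_{i_a}(m_a)$ for all $a$, and redefine $F_iy$ to be $0$ when it is not valid. Suppose $y_0\in\mathcal H$ is valid and has nonnegative vacancy numbers. Then the graph generated from $y_0$ by the $E_i$ and $F_i$ is the crystal $\mathcal B(\sum_iL_i\varpi_i-\wt y_0)$.

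\item[(R3)] (\cite[Theorem 5.1]{Ka2}.) For $\g$ of type $B_n,C_n,F_4,G_2$ let $\tilde\g$ have type $D_{n+1},A_{2n-1},E_6,D_4$, respectively. For simply laced $\g$ let $\tilde\g=\g$. Let $\phi\colon\tilde I\to I$ be the folding map, whose fiber over $i$ consists of $r_i$ mutually nonadjacent nodes. Put $g_i=(\max_jr_j)/r_i$. For dominant $\xi$ put $\tilde\xi=\sum_jg_{\phi(j)}(\xi,\alpha_{\phi(j)}^\vee)\tilde\varpi_j$. There is an injection $\mathcal B(\xi)\to\mathcal B(\tilde\xi)$ that preserves highest elements and takes the Kashiwara operators $e_i$ and $f_i$ to $\prod_{\phi(j)=i}e_j^{g_i}$ and $\prod_{\phi(j)=i}f_j^{g_i}$.
\end{itemize}

Let $M(\lambda)=U(\hat\n)\otimes_{U(\n[t])}V(\lambda)^*$, where $t\n[t]$ acts trivially on $V(\lambda)^*$. It is generated by the lowest weight vector $v$ of $V(\lambda)^*$, to which we give degree $(0,0)$.

\begin{pro}\label{count}
The number of $y\in\cY_\lambda$ with $\wt y=\eta$ and $D(y)=D$ is at most $\dim M(\lambda)_{(\eta,D)}$.
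\end{pro}

\begin{proof}
There are finitely many such $y$, since their riggings are bounded below. By Lemma \ref{closed}, we can choose for each of them a sequence of operators $E_i$ leading to some $y_0\in\mathcal H$ with $D(y_0)=D$. By (R1) and the Poincar\'e--Birkhoff--Witt theorem,
\[
\dim M(\lambda)_{(\eta,D)}=\sum_{y_0\in\mathcal H,\ D(y_0)=D}\dim V(\lambda)_{\lambda-\eta+\wt y_0}.
\]
Fix $y_0$ and put $\eta'=\eta-\wt y_0$. It suffices to show that at most $\dim V(\lambda)_{\lambda-\eta'}$ of the $y$ lead to $y_0$.

We unfold configurations as in \cite{OSS,SSc}. Define a configuration $\tilde y$ for $\tilde\g$ by replacing each $(i,m,d)$ with the particles $(j,g_im,g_id)$, $j\in\phi^{-1}(i)$. We claim that, for $y\in\cY$ with $\varepsilon_i(y)>0$,
\begin{equation}\label{fold}
\widetilde{E_iy}=\prod_{\phi(j)=i}E_j^{g_i}\,\tilde y.
\end{equation}
Operators $E_j$ in one fiber do not affect each other's colors. Let $(i,m,d)$ be the particle chosen by $E_i$, and write $g=g_i$. After $s<g$ applications of $E_j$, its copy has become $(j,gm-s,gd+s)$, which has negative rigging. The other particles of color $j$ either have charge at least $gm$ and rigging at least $gd+2s$, or have charge at most $gm-g$ and rigging at least $gd+g$. So this copy is chosen at each step, and it ends as $(j,g(m-1),g(d+1))$.

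It remains to compare the other riggings. The Cartan matrices satisfy
\[
g_{i'}\sum_{\phi(j')=i'}\tilde C_{jj'}=g_{\phi(j)}C_{\phi(j)i'}.
\]
Hence the values of $B$ between one copy of $c$ and all copies of $a$ add up to $g_{i_c}B(c,a)$, and likewise for $a^-$. This proves \eqref{fold}.

Take $L_j=g_{\phi(j)}L$ with $L$ very large. Then the finitely many configurations for $\tilde\g$ met along our sequences are valid and have nonnegative vacancy numbers. Put $\xi=L\sum_i\varpi_i-\wt y_0$. By (R2), $\tilde y_0$ generates $\mathcal B(\tilde\xi)$. By \eqref{inverse}, \eqref{fold} and (R3), each $\tilde y$ is the image of an element $b_y\in\mathcal B(\xi)$ of weight $\xi-\eta'$. Distinct $y$ give distinct $b_y$. Since $\varepsilon_j(\tilde y)\leq g_i\lambda_i$ for $\phi(j)=i$, we have $e_i^{\lambda_i+1}b_y=0$ for all $i$.

By the tensor product rule for crystals, the number of elements of $\mathcal B(\xi)$ with these properties is the multiplicity of $V(\lambda+\xi-\eta')$ in $V(\lambda)\otimes V(\xi)$. This multiplicity is at most $\dim V(\lambda)_{\lambda-\eta'}$.
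\end{proof}

\subsection{The opposite principal subspace}
Let $\cA^-$ be the set of $y\in\cY_\lambda$ with $m_a\leq k_{i_a}$ for all $a$.

\begin{pro}\label{opposite}
The vectors $\sX_yv^-$, $y\in\cA^-$, form a basis of $\sW^-$.
\end{pro}

\begin{proof}
The module $M=M(\lambda)$ has no vectors of negative depth. Since $x_{\alpha_i}(0)^{\lambda_i+1}v=0$, its nonzero vectors of weight $m\alpha_i$ have depth at least $m-\lambda_i$. So every configuration allowed for $M$ lies in $\cY_\lambda$. By Propositions \ref{filtration} and \ref{count}, the vectors $\sX_yv$, $y\in\cY_\lambda$, form a basis of $M$.

Let $\mathcal U$ be the set of charge-types having a part $(i,m)$ with $m>k_i$. This set is closed upwards. By Theorem \ref{presentation}, the kernel of $M\to\sW^-$ is generated by the coefficients of the series $x_{\alpha_i}(z)^{k_i+1}v$. It is therefore contained in $\sum_{\nu\in\mathcal U}M_\nu$. The reverse inclusion holds because $x_{\alpha_i}(z)^{k_i+1}=0$ on $\sL^-$. By Proposition \ref{filtration}, the kernel is spanned by the basis vectors with $y\notin\cA^-$.
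\end{proof}

\subsection{Proof of linear independence}
Call a particle \emph{full} if $m_a=k_{i_a}$. As in \cite{G2,BKP}, full particles play the role of translations. Let $y$ have all $m_a\leq k_{i_a}$, and let $y'$ consist of full particles. Then $B(a,b)=m_a(\alpha_{i_a},\alpha_{i_b}^\vee)$ for $a\in y\sqcup y'$ and $b\in y'$. Hence
\begin{equation}\label{full}
\omega^\pm(y\sqcup y')=\tau_{\beta(y')}\omega^\pm(y)+\Big(0,\sum_{b\in y'}(d_b\mp\lambda_{i_b})\Big).
\end{equation}
Let $\cA^\pm_\circ$ be the set of elements of $\cA^\pm$ without full particles. Let $\cA^\pm_\omega$ be the set of $y\in\cA^\pm$ with $\omega^\pm(y)=\omega$.

\begin{lem}\label{decouple}
The elements of $\cA^\pm$ are exactly the unions $y\sqcup y'$, where $y\in\cA^\pm_\circ$ and $y'$ consists of full particles with $d_b\geq\pm\lambda_{i_b}$.
\end{lem}

\begin{proof}
For $\cA^+$, a full particle $b$ contributes exactly $d_b-\lambda_{i_b}$ to $D(S^\dagger)$. This gives the claim.

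For $\cA^-$ the conditions are clearly necessary. For sufficiency let $S\subseteq y$ and $S'\subseteq y'$. Then $S\in\cA^-$, so $\omega^-(S)$ is a weight of $\sL^-$ by Proposition \ref{opposite}. Hence $\tau_{\beta(S')}\omega^-(S)$ is a weight as well, and has nonnegative depth. By \eqref{full}, $D(S\sqcup S')\geq0$.
\end{proof}

\begin{lem}\label{limit}
For every weight $\omega$ and all large $N$, $\#\cA^+_{\tau_{\beta_N}\omega}=\dim\sL(\Lambda)_\omega$.
\end{lem}

\begin{proof}
Consider triples $(y,\beta,\pi)$, where $y\in\cA^\pm_\circ$, $\beta\in Q^\vee$, and $\pi=(\pi^1,\dots,\pi^n)$ is a tuple of partitions. Let $c^\pm(\omega)\in\ZZ_{\geq0}\cup\{\infty\}$ be the number of triples with
\[
\tau_\beta\,\omega^\pm(y)+(0,|\pi|)=\omega.
\]
Write $\beta+\beta_N=\sum_ib_i\alpha_i^\vee$. By Lemma \ref{decouple} and \eqref{full}, $\#\cA^\pm_{\tau_{\beta_N}\omega}$ counts those triples for which each $b_i$ is at least the number of parts of $\pi^i$. Here $b_i$ is the number of full particles of color $i$, and $\pi^i$ lists their excess riggings. So $\#\cA^\pm_{\tau_{\beta_N}\omega}$ increases to $c^\pm(\omega)$ as $N\to\infty$. Proposition \ref{opposite} and Lemma \ref{compare}(1) give $c^-(\omega)=\dim\sL^-_\omega$.

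By the definitions, $y\mapsto y^\dagger$ is a bijection $\cA^+_\circ\to\cA^-_\circ$. By \eqref{dagger} and $\sigma\tau_\beta=\tau_{-\beta}\sigma$, the map
\[
(y,\beta,\pi)\mapsto(y^\dagger,-\beta-\beta(y),\pi)
\]
shows that $c^+(\omega)=c^-(\sigma\omega)$. By \eqref{chevalley} this number is $\dim\sL(\Lambda)_\omega$. It is finite, so the increasing sequence of integers reaches it.
\end{proof}

\begin{thm}\label{independent}
The vectors $\sX_yv_\Lambda$, $y\in\cA^+$, are linearly independent.
\end{thm}

\begin{proof}
Fix $\omega$. Take $N$ large enough for Lemmas \ref{compare}(1) and \ref{limit}, and write $\omega'=\tau_{\beta_N}\omega$ and $T=T_{\beta_N}$. Then $\#\cA^+_{\omega'}=\dim\sW(\Lambda)_{\omega'}$. By Theorem \ref{spanning}, the vectors $\sX_yv_\Lambda$ with $y\in\cA^+_{\omega'}$ are linearly independent, for any choice of enumerations.

Let $y_N$ consist of full particles with riggings $d_b=\lambda_{i_b}$, chosen so that $\beta(y_N)=\beta_N$. By Lemma \ref{decouple} and \eqref{full}, $y\mapsto y\sqcup y_N$ maps $\cA^+_\omega$ injectively into $\cA^+_{\omega'}$. Enumerate the charge-type of $y\sqcup y_N$ by listing first the parts of $y_N$, and then those of $y$ in the standard order. Riggings weakly increase among equal parts, because full particles of $y$ have $d_a\geq\lambda_{i_a}$.

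The presence of $y_N$ lowers the degree $l_a$ of each $a\in y$ by $m_a(\alpha_{i_a},\beta_N)$. By \eqref{translation},
\[
\sX_{y\sqcup y_N}v_\Lambda=T\,\sX_y\,T^{-1}\sX_{y_N}v_\Lambda.
\]
The vector $T^{-1}\sX_{y_N}v_\Lambda$ has weight $\Lambda$, so it is a multiple of $v_\Lambda$. The vectors on the left are linearly independent. Hence so are the $\sX_yv_\Lambda$, $y\in\cA^+_\omega$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
For every untwisted quantum affine algebra and every dominant integral weight $\Lambda$ of positive level, each of the sets
\[
\{bv_\Lambda\mid b\in\mathfrak B_{W(\Lambda)}\}\qquad\text{and}\qquad\{bv_\Lambda\mid b\in\bar{\mathfrak B}_{W(\Lambda)}\}
\]
is a basis of $W(\Lambda)$. The set $\{\sX_yv_\Lambda\mid y\in\cA^+\}$ is a basis of $\sW(\Lambda)$.
\end{thm}

\begin{proof}
The classical assertion is Theorems \ref{spanning} and \ref{independent}. By Lemma \ref{special}, the vector $\bar X_yv_\Lambda$ and a nonzero multiple of $X_yv_\Lambda$ lie in $W_\Aa$, and both reduce to $\sX_yv_\Lambda$. A nontrivial linear relation in either family could be scaled to have coefficients in $\Aa$, not all in $\mathfrak m$. It would then reduce to a nontrivial classical relation. So both families are linearly independent.

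Each family has $\dim\sW(\Lambda)_\omega$ members of weight $\omega$. By Lemma \ref{compare}(2), they span $W(\Lambda)_\omega$.
\end{proof}

The theorem and the equality $c^+(\omega)=\dim\sL(\Lambda)_\omega$ give the following formulas. For rectangular weights the second goes back to \cite{G2,BKP}.

\begin{kor}
For every dominant integral weight $\Lambda$ of positive level,
\begin{gather*}
\ch W(\Lambda)=\ch\sW(\Lambda)=\sum_{y\in\cA^+}e^{\omega^+(y)},\\
\ch\sL(\Lambda)=\prod_{s\geq1}(1-e^{-s\delta})^{-n}\sum_{\beta\in Q^\vee}\ \sum_{y\in\cA^+_\circ}e^{\tau_\beta\omega^+(y)}.
\end{gather*}
\end{kor}

\section{Type $A_n^{(1)}$ revisited}

Let $\g=\mathfrak{sl}_{n+1}$. Regard $\lambda$ as a partition $k\geq\lambda^1\geq\dots\geq\lambda^{n+1}=0$, so that $\lambda_i=\lambda^i-\lambda^{i+1}$. A \emph{chain} is a sequence of partitions $\emptyset=\mu(0),\mu(1),\dots,\mu(k)=\lambda$ with $\mu(s)-\mu(s-1)\in\{0,1\}^{n+1}$. Equivalently, it is a semistandard tableau of the shape conjugate to $\lambda$, with entries at most $k$. Write $s_+=\max\{s,0\}$.

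\begin{pro}\label{tableaux}
A configuration $y$ with charges at most $k$ is admissible if and only if there is a chain such that
\begin{equation}\label{chain}
d_a\geq\mu_{i_a}(m_a)-\mu_{i_a+1}(m_a)\qquad\text{for all }a\in y.
\end{equation}
\end{pro}

\begin{proof}
Assume \eqref{chain}. Then $d_a\geq0$. Given $S\subseteq y$, put $\eta_s=\mu(s)-\mu(s-1)$, and let $\theta_s\in\ZZ^{n+1}$ be the sum of the $\alpha_{i_a}$ over $a\in S$ with $m_a<s$. The coordinates of $\theta_s$ add up to zero, so
\[
D(S^\dagger)\geq\sum_{s=1}^k\Big(\tfrac12(\theta_s,\theta_s)-(\eta_s,\theta_s)\Big)=\frac12\sum_{s,j}\theta_{s,j}(\theta_{s,j}+1-2\eta_{s,j})\geq0.
\]

Conversely, let $y$ be admissible. For $0\leq s\leq k$ define $\mu_1(s)=(\lambda^1-k+s)_+$ and
\[
\mu_{i+1}(s)=\max\Big(\{0,\ \lambda^{i+1}-k+s\}\cup\{\mu_i(m_a)-d_a-(m_a-s)_+\mid i_a=i\}\Big).
\]
By induction each $\mu_i$ has increments $0$ or $1$. Since $d_a\geq0$, it follows that $0\leq\mu_{i+1}\leq\mu_i$, and so $\mu(0)=\emptyset$. Taking $s=m_a$ gives \eqref{chain}. Also $\mu_1(k)=\lambda^1$ and $\mu_{j+1}(k)\geq\lambda^{j+1}$.

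Suppose that $\mu_{j+1}(k)>\lambda^{j+1}$. Unwinding the recursion gives an index $i\leq j$ and particles $(h,m_h,d_h)\in y$, for $i\leq h\leq j$, with
\[
\mu_{j+1}(k)=\lambda^i-k+m_i-\sum_{h=i}^jd_h-\sum_{h=i}^{j-1}(m_h-m_{h+1})_+.
\]
For the family $S$ of these particles, direct substitution gives $D(S^\dagger)=\lambda^{j+1}-\mu_{j+1}(k)<0$. This contradicts admissibility, so $\mu(k)=\lambda$.
\end{proof}

\begin{rem}
Let $\Lambda=c_0\Lambda_0+c_j\Lambda_j$. The one-element cases of \eqref{star}, together with $d_a\geq0$, say that $d_a\geq\delta_{i_aj}(m_a-c_0)_+$. This is \eqref{chain} for the chain $\mu(s)=(s-c_0)_+\varpi_j$, so these conditions already imply admissibility. Through \eqref{degrees} they become the difference conditions of \cite{Ko}. For a general weight in type $A_n^{(1)}$, the basis is a union of sets of this form, one for each tableau.
\end{rem}

\begin{rem}
For $\widehat{\mathfrak{sl}}_3$ and $\Lambda=\Lambda_1+\Lambda_2$ there are two chains. A configuration with charges at most $2$ and nonnegative riggings is admissible exactly when all particles of charge $2$ have positive rigging and, in at least one color, so do all particles of charge $1$.

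Outside type $A_n^{(1)}$, subfamilies with repeated colors can be needed. In type $D_4^{(1)}$ let $\Lambda=\Lambda_2$, where $2$ is the central node. Take five particles of charge $1$ and rigging $0$, with colors $1,2,2,3,4$. The whole family violates \eqref{star}, while every proper subfamily satisfies it.
\end{rem}

\end{document}
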